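\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Ai}{Ai}

\numberwithin{equation}{section}

\begin{document}

\title[The Toda rarefaction wave from front to front]{The Toda Rarefaction Wave from Front to Front\\ for Data with a Finite First Moment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
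We determine the long-time asymptotics of the Toda rarefaction wave uniformly between its two fronts, including all three transitional regions. The initial data need only a finite first moment, and resonances are allowed. If all moments are finite, we obtain a complete asymptotic expansion inside the wave.
\end{abstract}

\maketitle

\section{Introduction}

Our subject is the Cauchy problem for the Toda lattice
\be\label{tl}
\begin{aligned}
\dot b(n,t)&=2\big(a(n,t)^2-a(n-1,t)^2\big),\\
\dot a(n,t)&=a(n,t)\big(b(n+1,t)-b(n,t)\big),
\end{aligned}
\qquad n\in\Z,
\ee
with bounded real initial data and $a(n,0)>0$. A rarefaction wave forms when
\be\label{step}
(a(n,0),b(n,0))\to
\begin{cases}(\frac12,0),& n\to+\infty,\\ (a_-,b_-),& n\to-\infty,\end{cases}
\qquad a_->0,\quad b_--2a_->1.
\ee
It consists of two fans, which fill the sectors $0<n<t$ and $-2a_-t<n<0$.

Deift, Kamvissis, Kriecherbauer, and Zhou \cite{dkkz} analyzed the center of the wave for symmetric data and showed that the lattice cavitates there. Egorova, Michor, and Teschl \cite{emt} gave two terms of the asymptotics, with error $O(t^{-4/3})$, for $\eps t\le n\le(1-\eps)t$ and in the corresponding part of the left fan. They assume exponential convergence in \eqref{step} and exclude resonances at three spectral edges, and they leave the transitional regions $n/t\approx -2a_-,0,1$ open. Pryimak \cite{pr} supplied the parametrix analysis and admitted resonances at $b_-\pm2a_-$, for the same sector and again with exponential decay. Other configurations of the backgrounds are surveyed in \cite{mi}. Painlev\'e transitions have recently been established for steplike solutions of the mKdV and NLS equations \cite{fwz1,fwz2}, and for the Toda lattice on a constant background with a finite third moment \cite{lyz}. The latter work excludes total reflection at the spectral edges, whereas under \eqref{step} reflection is total on the whole continuous spectrum.

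We replace exponential decay by a finite first moment, drop all non-resonance conditions, and cover the three transitional regions. The picture as $t\to+\infty$ is the following.
\begin{itemize}
\item The lattice breaks at a bond $(N,N+1)$, where $N$ is a winding number. To the right of this bond the solution is exponentially close, uniformly in $n$, to a solution of the semi-infinite Toda lattice (Proposition~\ref{prop:red}).
\item Uniformly for $0\le k\le(1-\eps)t$,
\be\label{fan}
\begin{aligned}
a(N+k,t)&=\frac{1}{2t}\sqrt{k\big(k+\eta(k/t)\big)}+o(t^{-1}),\\
b(N+k+1,t)&=1-\frac{2k+1+\eta(k/t)}{2t}+o(t^{-1}).
\end{aligned}
\ee
These are Laguerre recurrence coefficients with a slowly varying parameter $\eta$, given by \eqref{eta}. If all moments are finite, in particular for the data of \cite{emt}, the errors are $O(t^{-2})$ and there is an expansion to all orders (Theorem~\ref{thm:fan}).
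\item For every $M>0$, uniformly for $N<n\le t+Mt^{1/3}$,
\be\label{front}
\begin{aligned}
a(n,t)&=\tfrac12-\tfrac12t^{-2/3}U(s)+o(t^{-2/3}),\\
b(n,t)&=t^{-2/3}U(s)+o(t^{-2/3}),
\end{aligned}
\qquad s=\frac{2(n-t)}{t^{1/3}}.
\ee
Here $U=q^2+q'$ if $-1$ is resonant and $U=q^2-q'$ otherwise, and $q$ is the Hastings--McLeod solution \cite{hm} of $q''=sq+2q^3$, fixed by $q(s)\sim\Ai(s)$ as $s\to+\infty$ (Theorem~\ref{thm:front}).
\item The left fan and its front obey mirror images of these formulas. Each eigenvalue in $(1,b_--2a_-)$ leaves one isolated particle between the two fans (Theorem~\ref{thm:left}).
\end{itemize}
The soliton regions beyond the two fronts are not treated.

We do not deform a Riemann--Hilbert problem. Instead, the QR description of the flow \cite{dlt} reduces the question to orthogonal polynomials, which we study through string equations of Freud's type \cite{fr}. The central step is a self-improving estimate for these equations which remains valid up to the front (Lemma~\ref{lem:apriori}). At the front a soft edge meets a hard edge, a transition known from random matrix theory \cite{ck}. We identify the profile there by comparison with the weight analyzed in \cite{bdj,br}.

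For the right fan the data need not converge at $-\infty$; for one-sided hypotheses of this kind in the KdV setting see \cite{gr}. Let
\[
H(t)y(n)=a(n-1,t)y(n-1)+b(n,t)y(n)+a(n,t)y(n+1),
\]
and let $H_-$ and $H_+$ be the restrictions of $H=H(0)$ to $n<0$ and $n\ge0$. In Sections~\ref{sec:red}--\ref{sec:front} we assume only
\be\label{hyp}
\sum_{n=1}^\infty n\big(|a(n,0)-\tfrac12|+|b(n,0)|\big)<\infty,\qquad \inf\si_{\rm ess}(H_-)>1.
\ee
We say that all moments are finite if the sum converges with any power of $n$ in place of $n$.

\section{Reduction to a half-line problem}\label{sec:red}

Write $a(n)=a(n,0)$ and $b(n)=b(n,0)$. We use the following standard facts \cite[Chapter 10]{te}. The operator $H_+$ has essential spectrum $[-1,1]$ and finitely many eigenvalues. With $\la=\frac12(z+z^{-1})$, $|z|\le1$, the equation $Hy=\la y$ has a Jost solution satisfying $z^{-n}\psi(z,n)\to1$ as $n\to+\infty$. The function $z^{-n}\psi(z,n)$ is holomorphic in the unit disc, continuous up to the boundary, real for real $z$, and nonzero at $z=0$. It is smooth on the circle if all moments are finite.

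Since $H-H_-\oplus H_+$ has rank two, $H$ has finitely many eigenvalues $\la_j<-1$, and $\si(H)\cap(1,1+\gamma)=\emptyset$ for some $\gamma>0$. Let $D$ be a closed disc with real center which contains $\si(H)\cap(-\infty,1]$ in its interior and no other point of $\si(H)$. Clearing the finitely many poles of $(H_--\la)^{-1}\delta_{-1}$ in $D$, we obtain a solution $\phi(\la,n)$ of $Hy=\la y$. It is nontrivial for each $\la$, real for real $\la$, and holomorphic near $D$ with values in $\ell^2((-\infty,0])$. The Wronskian
\[
W(z)=a(n)\big(\phi(\la,n)\psi(z,n+1)-\phi(\la,n+1)\psi(z,n)\big)
\]
vanishes in $D\setminus[-1,1]$ exactly at the $\la_j$. The point $\pm1$ is called \emph{resonant} if $W(\pm1)=0$.

There is a unique integer $N$ such that $z^{-N}W$ has winding number zero along $\partial D$. Near $\partial D$ write $z^{-N}W=\E^{g_1+g_2}$, with $g_1$ holomorphic near $D$ and $g_2$ holomorphic outside $D$, $g_2(\infty)=0$. Then $\E^{g_1}$ is real for real $\la$, and we replace $\phi$ by $\E^{-g_1}\phi$. With this normalization, \emph{$z^{-N}W(z)$ is holomorphic in the whole unit disc and vanishes there only at the points $z(\la_j)$.}

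For $z=\E^{\I\theta}$, expanding $\phi$ in $\psi$ and $\ol\psi$ gives
\be\label{Wlow}
\I\sin\theta\,\phi=W\ol\psi-\ol W\psi,\qquad\text{hence}\quad |W(\E^{\I\theta})|\ge c|\sin\theta|.
\ee
In particular, $-\ol W/W$ is the right reflection coefficient. Define a measure on $[-1,1]\cup\{\la_j\}$ by
\be\label{mu}
d\mu=w(\la)\,d\la+\sum_j\|\phi(\la_j,\cdot)\|^{-2}\delta_{\la_j},\qquad
w(\cos\theta)=\frac{\sin\theta}{2\pi|W(\E^{\I\theta})|^2},\quad 0<\theta<\pi.
\ee
Green's function of $H$ is $\phi(\la,m)\psi(z,n)/W(z)$ for $m\le n$. The points $\pm1$ are not eigenvalues, since a solution tending to zero at $+\infty$ would have zero Wronskian with $\psi(\pm1,\cdot)$. Thus Stone's formula and \eqref{Wlow} show that, for bounded Borel functions $g$ supported in $(-\infty,1]$,
\be\label{spec}
\langle\delta_n,g(H)\delta_m\rangle=\int g(\la)\phi(\la,n)\phi(\la,m)\,d\mu(\la).
\ee

\begin{lemma}\label{lem:w}
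We have
\be\label{w}
w(\la)=(1-\la)^\alpha(1+\la)^\beta\E^{f(\la)},
\ee
where $f\in C[-1,1]\cap C^1(-1,1)$ and $(1-\la^2)f'(\la)\to0$ as $\la\to\pm1$. The exponent $\alpha$ (resp.\ $\beta$) is $-\frac12$ if $1$ (resp.\ $-1$) is resonant and $\frac12$ otherwise. If all moments are finite, then $f\in C^\infty[-1,1]$.
\end{lemma}

\begin{proof}
We treat $0\le\theta\le2\pi/3$. The other end is analogous after multiplying the solutions by $(-1)^n$. Primes denote $\theta$-derivatives. Put
\[
y_n=\phi(\cos\theta,n)\prod_{j=0}^{n-1}2a(j),\qquad F_n=\big(1-4a(n-1)^2\big)y_{n-1}-2b(n)y_n,
\]
so that $y_{n+1}+y_{n-1}-2\cos\theta\,y_n=F_n$ for $n\ge1$. With $S_n=\sin n\theta/\sin\theta$,
\[
y_n=y_1S_n-y_0S_{n-1}+\sum_{m=1}^{n-1}S_{n-m}F_m.
\]
Let $\ell_n=\min(n+1,1/\theta)$. For $0\le m\le n$ we have $|S_m|\le C\ell_n$ and $\theta|S_m'|\le C(n+1)$. Gronwall's inequality and \eqref{hyp} give first $|y_n|\le C\ell_n$ and then $\theta|y_n'|\le C(n+1)$. The sequence $z^n(y_{n+1}-zy_n)$ has increments $z^nF_n$. Evaluating $W$ at $n=+\infty$, we get
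\be\label{Wser}
W(z)=c_0\Big(y_1-zy_0+\sum_{n\ge1}z^nF_n\Big),\qquad z=\E^{\I\theta},
\ee
with a constant $c_0\ne0$. Both this series and $\sum\theta(z^nF_n)'$ converge uniformly. Hence $W$ is $C^1$ for $\theta>0$, and $\theta W'\to0$ as $\theta\to0$. This settles the non-resonant case.

In the resonant case we follow an idea of Klaus \cite{kl}. Now $y_n(0)$ is bounded, so $\sum m|F_m(0)|<\infty$. By \eqref{Wser}, the smooth even function $\kappa=y_1-y_0+\sum F_m(0)$ is $O(\theta^2)$. Set
\begin{align*}
G_n&=y_1S_n-y_0S_{n-1}+\sum_{m=1}^{n-1}S_{n-m}F_m(0)\\
&=y_0(S_n-S_{n-1})+\kappa S_n-\sum_{m\ge1}\big(S_n-S_{\max(n-m,0)}\big)F_m(0).
\end{align*}
Since $S_m-S_{m-1}=\cos((m-\frac12)\theta)/\cos\frac\theta2$, the second line gives $|G_n|\le C$ and $|G_n'|\le C(n+1)$. Thus $|G_n-G_n(0)|\le C\theta\ell_n$. Apply Gronwall's inequality to
\[
y_n-y_n(0)=G_n-G_n(0)+\sum_{m=1}^{n-1}S_{n-m}\big(F_m-F_m(0)\big)
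\]
and then to its derivative. This yields $|y_n-y_n(0)|\le C\theta\ell_n\le C$ and $|y_n'|\le C(n+1)$. So \eqref{Wser} is $C^1$ up to $\theta=0$, and by \eqref{Wlow} its derivative there is nonzero. Hence $W/\theta$ has a nonzero limit and $\theta W'/W\to1$, as required.

If all moments are finite, $|W|^2$ is smooth and even in $\theta$, with double zeros at the resonant points and no other zeros. Then $f(\cos\theta)$ is smooth, even and $2\pi$-periodic, and therefore a smooth function of $\cos\theta$.
\end{proof}

We turn to the dynamics. Let $\mathcal P(t)y(n)=a(n,t)y(n+1)-a(n-1,t)y(n-1)$. Then $H(t)=\mathcal U(t)H\mathcal U(t)^{-1}$, where $\mathcal U$ is the unitary solution of $\dot{\mathcal U}=\mathcal P\mathcal U$, $\mathcal U(0)=1$ \cite[Chapter 12]{te}. Put $V_n=\ell^2((-\infty,n])\subset\ell^2(\Z)$. The operator $\Theta=\mathcal U\E^{tH}$ solves $\dot\Theta=(\mathcal P(t)+H(t))\Theta$, and $\mathcal P(t)+H(t)$ leaves $V_n$ invariant. Hence $\mathcal U(t)^{-1}V_n=\E^{tH}V_n$. If $P_n(t)$ is the orthogonal projection onto this space, then
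\be\label{abP}
a(n,t)=\|(1-P_n(t))HP_n(t)\|,\qquad b(n,t)=\operatorname{tr}\big((P_n(t)-P_{n-1}(t))H\big).
\ee

\begin{lemma}\label{lem:split}
Let $1\le E<\inf\si_{\rm ess}(H_-)$, and choose $\gamma_E>0$ with $\si(H)\cap(E,E+\gamma_E)=\emptyset$. Let $\Pi$ be the spectral projection of $H$ for $(-\infty,E]$, and $\Pi^\perp=1-\Pi$.
\begin{enumerate}
\item[(a)] There is a unique $N_E\in\Z$ with $\ell^2(\Z)=V_{N_E}\dotplus\Ran\Pi$. The map $\Pi^\perp:V_n\to\Ran\Pi^\perp$ is Fredholm of index $n-N_E$.
\item[(b)] There is a vector $\omega\ne0$ such that, for all $k\ge0$,
\[
X_k:=V_{N_E+k}\cap\Ran\Pi=\{p(H)\omega:\ \deg p<k\}.
\]
\item[(c)] If $\tilde P_k(t)$ is the orthogonal projection onto $\Ran\Pi^\perp\oplus\E^{tH}X_k$, then
\[
\|P_{N_E+k}(t)-\tilde P_k(t)\|\le C\E^{-\gamma_Et}\qquad\text{for all } k\ge0,\ t\ge0.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\Pi^\perp=g(H)$ with $g$ continuous, $g=0$ on $(-\infty,E]$ and $g=1$ on $[E+\gamma_E,\infty)$. The operators $g(H)-g(H_-)\oplus g(H_+)$, $g(H_-)-1$ and $g(H_+)$ are compact. So $\Pi^\perp-P_n(0)$ is compact, and the map in (a) is Fredholm. Its index increases by one with $n$. Let $N_E$ be the value of $n$ at which the index is zero.

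As in Coburn's lemma for Toeplitz operators, the kernel and the cokernel cannot both be nontrivial. Indeed, suppose $0\ne x\in V_n\cap\Ran\Pi$ and $0\ne y\in V_n^\perp\cap\Ran\Pi^\perp$. Let $j$ be the last point of the support of $x$ and $l$ the first point of the support of $y$. Then
\[
0=\langle y,H^{l-j}x\rangle=a(j)\cdots a(l-1)\,x(j)\ol{y(l)}\ne0,
\]
a contradiction. Thus the map is invertible for $n=N_E$, which proves (a).

It follows that $V_{N_E+k}=V_{N_E}\dotplus X_k$ and $\dim X_k=k$. If $\omega$ spans $X_1$, then $\omega(N_E+1)\ne0$. Hence $\omega,H\omega,\dots,H^{k-1}\omega$ are independent elements of $X_k$, and (b) follows.

By (a), $V_{N_E}=(1+Z)\Ran\Pi^\perp$ with a bounded operator $Z=\Pi Z\Pi^\perp$. Therefore
\[
\E^{tH}V_{N_E+k}=(1+Z_t)\big(\Ran\Pi^\perp\oplus\E^{tH}X_k\big),\qquad Z_t=\E^{tH}Z\E^{-tH},
\]
and $\|Z_t\|\le\|Z\|\E^{-\gamma_Et}$. If $\|Z_t\|\le\frac12$, the projections onto any closed subspace and onto its image under $1+Z_t$ differ by at most $2\|Z_t\|$. This gives (c).
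\end{proof}

Let $p_k$ be the orthonormal polynomials of $d\mu_t=\E^{2t\la}d\mu$, with positive leading coefficients. Suppressing $t$, write
\[
\la p_k=a_{k+1}p_{k+1}+b_kp_k+a_kp_{k-1},\qquad k\ge0,\quad a_0=0.
\]
These coefficients form the classical solution of the semi-infinite Toda lattice with initial spectral measure proportional to $\mu$.

\begin{proposition}\label{prop:red}
We have $N_1=N$ and, for all $k\ge0$ and $t\ge0$,
\[
|a(N+k,t)-a_k|+|b(N+k+1,t)-b_k|\le C\E^{-\gamma t}.
\]
\end{proposition}

\begin{proof}
Take $E=1$. By \eqref{abP} and Lemma~\ref{lem:split}, the estimate holds with $N_1$ in place of $N$ and with the spectral measure of $\omega$ in place of $\mu$. It remains to identify these two objects.

By \eqref{spec}, the assignment $\Pi\delta_n\mapsto\phi(\cdot,n)$ defines an isometry $\mathcal F:\Ran\Pi\to L^2(\mu)$ which turns $H$ into multiplication by $\la$. It is onto, since $\phi(\cdot,n)$ and $\phi(\cdot,n-1)$ have no common zero. For the same reason, every $g$ holomorphic near $D$ is a combination of these two functions with holomorphic coefficients. The Riesz formula for functions of $H$ then gives
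\be\label{contour}
(\mathcal F^{-1}g)(n)=\int g\,\phi(\cdot,n)\,d\mu=-\frac1{2\pi\I}\oint_{\partial D}g(\la)\frac{\psi(z,n)}{W(z)}\,d\la.
\ee
Outside $D$ the quotient $\psi/W$ is holomorphic, and it is of exact order $\la^{N-n}$ at infinity. Thus $\mathcal F^{-1}1$ vanishes for $n>N+1$ but not at $n=N+1$. By Lemma~\ref{lem:split}, $\mathcal F^{-1}1=p(H)\omega$ with $\deg p=N-N_1\ge0$.

The function $\mathcal F\omega=\sum_{n\le N_1+1}\omega(n)\phi(\cdot,n)$ is holomorphic near $D$, and $p\,\mathcal F\omega=1$. So $p$ has no zero in $D$. If $p(\la_0)=0$ with $\la_0\notin D$, then $\mathcal F^{-1}(\la-\la_0)^{-1}$ is a polynomial in $H$ applied to $\omega$, and it vanishes for large $n$. But by \eqref{contour} it equals $\psi(z_0,n)/W(z_0)\ne0$ for large $n$, where $z_0=z(\la_0)$. Hence $p$ is constant, $N_1=N$, and the spectral measure of $\omega$ is a multiple of $\mu$.
\end{proof}

\section{The string equations}\label{sec:string}

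In this section we use only that $\mu$ consists of a weight as in Lemma~\ref{lem:w} and finitely many atoms $\la_j<-1$. The function
\be\label{Lambda}
\Lambda(\la)=(\la-1)\frac{w'(\la)}{w(\la)}
\ee
is continuous on $(-1,1]$, with $\Lambda(1)=\alpha$ and $|\Lambda(\la)|\le C/(1+\la)$. For real polynomials $p,r$ define the symmetric form
\[
Q(p,r)=-\int\big((\la-1)\,p\,r\,\E^{2t\la}\big)'\,d\mu,\qquad Q_{kl}=Q(p_k,p_l).
\]
The zeros of $p_k$ add up to $\sum_{j<k}b_j$. Expanding in powers of $\la-1$, we see that
\[
(\la-1)p_k'=kp_k-\frac1{a_k}\sum_{j<k}(1-b_j)\,p_{k-1}+\text{lower terms}.
\]
Insert this in $Q_{kk}$ and $Q_{k,k-1}$. With $A_k=2ta_k$, we obtain the exact equations
\be\label{string}
2t(1-b_k)=2k+1+Q_{kk},\qquad A_k^2+A_kQ_{k,k-1}=k^2+\sum_{j<k}Q_{jj}.
\ee
To estimate $Q$ we use the norms
\[
\|p\|_\delta^2=\int\frac{p(\la)^2}{|1+\la|+\delta}\,d\mu_t(\la).
\]
The next lemma is a restricted range inequality in the spirit of Mhaskar and Saff \cite{ms}. What matters here is that it loses no power of $t$.

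\begin{lemma}\label{lem:Q}
There is $\delta_0\in(0,\frac12)$ with the following property. Let $M>0$, $t^{-2/3}\le\delta\le\delta_0$, and $\la_*=-1+\delta/2$. If $p,r$ have degree at most $(1-\delta)t+M\delta^{-1/2}$, then
\be\label{Qapp}
\Big|Q(p,r)-\int_{\la_*}^1\Lambda\,p\,r\,d\mu_t\Big|+\int_{\la\le\la_*}|p\,r|\,d\mu_t\le C\E^{-ct\delta^{3/2}}\|p\|_\delta\|r\|_\delta.
\ee
In particular, $|Q(p,r)|\le C\|p\|_\delta\|r\|_\delta$. The constants depend only on $\mu$ and $M$.
\end{lemma}

\begin{proof}
Put $\xi=1-\delta$ and parametrize the complement of $[-1+2\delta,1]$ by $\la=\delta+\frac\xi2(\zeta+\zeta^{-1})$, $|\zeta|<1$. With $m=\deg p$, set
\[
h(\zeta)=\zeta^mp(\la)\E^{t(\delta+\xi\zeta)},\qquad \Omega(\zeta)=(1-\zeta)(1+\zeta)^{1/2}(1+\zeta+\sqrt\delta)^{\beta-1}.
\]
Both functions are holomorphic and bounded in the disc. On the circle we have $|h|=|p|\E^{t\la}$ and
\[
1-\la\asymp|1-\zeta|^2,\qquad 1+\la\asymp|1+\zeta+\sqrt\delta|^2,\qquad |d\la|\asymp|1-\zeta^2||d\zeta|.
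\]
Since $w\ge c(1-\la)^{1/2}(1+\la)^\beta$, it follows that $\|h\Omega\|_{H^2}\le C\|p\|_\delta$. Write $\zeta=-\E^{-\tau}$. The point evaluation bound in the Hardy space $H^2$ gives
\[
|p(\la)\E^{t\la}|\le\frac{C\|p\|_\delta}{|\Omega(\zeta)|\sqrt{1-|\zeta|}}\exp\re\big(M\delta^{-1/2}\tau-t\xi(\sinh\tau-\tau)\big).
\]
Here $2\xi\sinh^2\frac\tau2=2\delta-(1+\la)$. For $|1+\la|\le\delta$ and small $\delta_0$ this implies $|\tau|\asymp\sqrt\delta$ and $|\arg\tau|\le\pi/10$. Hence $\re(\sinh\tau-\tau)\ge c\delta^{3/2}$ and $|\Omega|^2(1-|\zeta|)\asymp\delta^\beta$, so that
\be\label{point}
|p(\la)\E^{t\la}|\le C\delta^{-\beta/2}\E^{-ct\delta^{3/2}}\|p\|_\delta,\qquad |1+\la|\le\delta.
\ee
On small fixed discs around the $\la_j$, $\tau$ is bounded and $\re(\sinh\tau-\tau)\ge c$. As $\delta^{-1/2}\le t^{1/3}$, there we have $|p\,\E^{t\la}|\le C\E^{-ct}\|p\|_\delta$.

Let $G=(\la-1)pr\E^{2t\la}$. Integration by parts on $[\la_*,1]$ gives
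\[
Q(p,r)=\int_{\la_*}^1\Lambda\,p\,r\,d\mu_t+G(\la_*)w(\la_*)-\int_{\la\le\la_*}G'\,d\mu.
\]
We have $w(\la_*)\le C\delta^\beta$ and $\mu([-1,\la_*])\le C\delta^{1+\beta}$. On $[-1,\la_*]$, Cauchy's estimate for $G'$ costs a factor $C/\delta$ compared with the bound for $G$ from \eqref{point}. The atoms contribute $O(\E^{-ct})\|p\|_\delta\|r\|_\delta$. This proves \eqref{Qapp}. The last claim follows from $|\Lambda|\le C/(1+\la)$.
\end{proof}

Put $u_j=(-1)^jp_j$ and $v_j=1+b_j-a_j-a_{j+1}$. The recurrence becomes
\be\label{rec}
a_{j+1}(u_{j+1}-u_j)-a_j(u_j-u_{j-1})=\big(v_j-(1+\la)\big)u_j.
\ee
Further, let $I_r=[-1-r,-1+r]$ and
\[
\delta_k=\min\big\{\delta_0,\ \max\{1-k/t,\ t^{-2/3}\}\big\}.
\]

\begin{lemma}\label{lem:apriori}
Let $M\ge1$. For large $t$, all $0\le k\le t+Mt^{1/3}$, and all $r>0$,
\begin{gather}
|Q_{kk}|+|Q_{k,k-1}|\le\frac{C}{\sqrt{\delta_k}},\qquad
\Big|2a_k-\frac kt\Big|+\Big|b_k-1+\frac kt\Big|\le\frac{C}{t\sqrt{\delta_k}},\label{apriori}\\
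\int_{I_r}u_k^2\,d\mu_t\le C(r+\delta_k)^{1/2},\qquad
\int_{I_r}(u_k-u_{k-1})^2\,d\mu_t\le C(r+\delta_k)^{3/2}.\label{local}
\end{gather}
Here $p_{-1}=0$, and $C$ depends only on $\mu$ and $M$.
\end{lemma}

\begin{proof}
Let $B=1+\max_k\delta_k^{1/2}\|p_k\|^2_{\delta_k}$, the maximum being taken over the stated range. We will show that $B$ is bounded in $t$. The constants below do not depend on $B$.

\emph{Step 1.} The sequence $\delta_k$ is nonincreasing, $\delta_{k-1}\le2\delta_k$, and $k\le(1-\delta_k)t+(M+1)\delta_k^{-1/2}$. By Lemma~\ref{lem:Q}, $|Q_{jj}|+|Q_{j,j-1}|\le CB\delta_k^{-1/2}$ for $j\le k$. The second equation in \eqref{string} gives $|A_k^2-k^2|\le CB\delta_k^{-1/2}(A_k+k)$. Combining this with the first equation and with $t\delta_k^{3/2}\ge1$, we obtain
\be\label{withB}
\Big|2a_j-\frac jt\Big|+\Big|b_j-1+\frac jt\Big|\le\frac{CB}{t\sqrt{\delta_k}}\le CB\delta_k,\qquad j\le k.
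\ee

\emph{Step 2.} We claim that, with $\rho=r+B\delta_k$,
\be\label{localB}
\int_{I_r}u_k^2\,d\mu_t\le C\rho^{1/2},\qquad\int_{I_r}(u_k-u_{k-1})^2\,d\mu_t\le C\rho^{3/2}.
\ee
Both integrals are at most $2$, so we may assume that $\rho$ is below a small constant. Then $|1-k/t|\le M\delta_k$. Let $L=\lfloor\rho^{-1/2}\rfloor$, so that $L\le t^{1/3}$ and $L/t\le\delta_k$. By \eqref{withB}, $\frac14\le a_j\le1$ for $k-L\le j\le k$, and $|v_j|\le C\rho$ for $k-L\le j<k$.

Take a real unit vector $g\in L^2(\mu_t)$ supported in $I_r$. Put $y_j=\int gu_j\,d\mu_t$ and $d_j=a_j(y_j-y_{j-1})$. Bessel's inequality and \eqref{rec} give
\[
\sum_jy_j^2\le1,\qquad\sum_{k-L<j<k}(d_{j+1}-d_j)^2\le C\rho^2.
\]
Hence $d_j$ varies by at most $CL^{-3/2}$ over the window $k-L<j\le k$. There are $j_1$ in the first third and $j_2$ in the last third of this window with $|y_{j_1}|+|y_{j_2}|\le CL^{-1/2}$. Since $y_{j_2}-y_{j_1}=\sum_{j_1<j\le j_2}d_j/a_j$, a weighted mean of the $d_j$ is $O(L^{-3/2})$. So $|d_j|\le CL^{-3/2}$ throughout the window, and $|y_k|\le CL^{-1/2}$. Taking the supremum over $g$ proves \eqref{localB}.

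\emph{Step 3.} A dyadic decomposition gives
\be\label{dyadic}
\|p\|_\delta^2\le C\sum_{i\ge0}\frac1{2^i\delta}\int_{I_{2^i\delta}}p^2\,d\mu_t.
\ee
By \eqref{localB}, $\|p_k\|_{\delta_k}^2\le C\sqrt B\,\delta_k^{-1/2}$. Thus $B\le1+C\sqrt B$, so $B$ is bounded. Steps 1 and 2 now give the lemma.
\end{proof}

\section{Asymptotics in the region $0\le n/t<1$}\label{sec:fan}

Let $0\le k\le(1-\eps)t$ and $\xi=k/t$. All estimates in this section are uniform in this range. Define
\be\label{eta}
\eta(\xi)=\frac1\pi\int_0^\pi\Lambda(1-\xi+\xi\cos\varphi)\,d\varphi,
\ee
and let $\eta_1(\xi)$ be the same integral with an additional factor $\cos\varphi$. Both functions are continuous on $[0,1)$, with $\eta(0)=\alpha$ and $\eta_1(0)=0$. They satisfy
\be\label{MP}
\int_0^\xi\eta(x)\,dx=\xi\big(\eta(\xi)+\eta_1(\xi)\big).
\ee
Indeed, for $\Lambda=(1-\la)^m$ one has $\eta=c_m\xi^m$ and $\eta-\eta_1=c_{m+1}\xi^m$, where $c_{m+1}=\frac{2m+1}{m+1}c_m$. The general case follows by polynomial approximation.

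Apply Lemma~\ref{lem:Q} with $\delta=\min(\eps,\delta_0)$, and extend $\Lambda$ from $[\la_*,1]$ to a continuous function $\tilde\Lambda$ on $\R$. Let $J$ be the Jacobi matrix with entries $a_j,b_j$, extended to $\Z$ by $a_j=0$ and $b_j=1$ for $j<0$. Then
\be\label{QJ}
Q_{kl}=\tilde\Lambda(J)_{kl}+O(\E^{-ct}),\qquad 0\le k,l\le(1-\eps)t.
\ee
By \eqref{apriori}, $a_{k+j}=\xi/2+O(t^{-1})$ and $b_{k+j}=1-\xi+O(t^{-1})$ for each fixed $j$. So in the entries $(k,k)$ and $(k,k-1)$ of a fixed polynomial in $J$ we may replace $J$ by the constant Jacobi matrix with these coefficients, with error $O(t^{-1})$. Since $\|J\|$ is bounded, Weierstrass' theorem yields
\be\label{Qlim}
Q_{kk}=\eta(\xi)+o(1),\qquad Q_{k,k-1}=\eta_1(\xi)+o(1).
\ee
The first equation in \eqref{string} becomes $2t(1-b_k)=2k+1+\eta(\xi)+o(1)$.

Now let $k\ge1$. By \eqref{MP} and \eqref{Qlim},
\[
\sum_{j<k}Q_{jj}=k\big(\eta(\xi)+\eta_1(\xi)+o(1)\big).
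\]
Moreover $A_k=k+O(1)$, and $\eta_1(k/t)/k\to0$ uniformly because $\eta_1(0)=0$. Hence $A_kQ_{k,k-1}=k(\eta_1(\xi)+o(1))$, and \eqref{string} gives $A_k^2=k(k+\eta(\xi)+o(1))$. Since $\eta(0)\ge-\frac12$, we have $k+\eta(\xi)\ge k/4$ for large $t$. Therefore
\be\label{Ak}
A_k=\sqrt{k(k+\eta(\xi))}+o(1).
\ee

\begin{lemma}\label{lem:exp}
Suppose that all moments are finite. Then the errors in \eqref{Qlim} and \eqref{Ak} are $O(t^{-1})$. Moreover, there are $\mathsf a_i,\mathsf b_i\in C^\infty[0,1)$ such that, for every $m\ge1$ and $\eps>0$,
\be\label{exp}
a_k^2=\sum_{i=0}^{m-1}\frac{\mathsf a_i(\xi)}{t^i}+O(t^{-m}),\qquad b_k=\sum_{i=0}^{m-1}\frac{\mathsf b_i(\xi)}{t^i}+O(t^{-m}).
\ee
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:w} we may take $\tilde\Lambda$ smooth. Expand $\tilde\Lambda=\sum_d c_dT_d$ in the Chebyshev polynomials of an interval containing $[-3,3]$ and the support of $\mu$. The $c_d$ decay faster than any power of $d$. The quantities $T_d(J)_{kk}$ and $a_kT_d(J)_{k,k-1}$ are polynomials of degree at most $d+1$ in the variables $(a_{k+j}^2,b_{k+j})$, $|j|\le d$. They are bounded by $1$ on the box $0\le a_{k+j}^2\le1$, $|b_{k+j}|\le1$. By Markov's inequality, for $d\ge1$ their partial derivatives of order $i$ are bounded by $(Cd^2)^i$ on this box.

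For $m=1$, \eqref{exp} is contained in \eqref{apriori}. Suppose it holds for some $m$ and every $\eps$. The terms with $d>t^{1/8}$ contribute $O(t^{-m})$, so let $1\le d\le t^{1/8}$. Since $a_0=0$, the values of our polynomials do not depend on the variables with negative index. We may therefore redefine these variables by the sums in \eqref{exp}, with $\mathsf a_i,\mathsf b_i$ extended smoothly to negative arguments. Then
\[
(a_{k+j}^2,b_{k+j})=\big(\tfrac14\xi^2,1-\xi\big)+\sum_{i=1}^{m-1}t^{-i}\pi_i(j,\xi)+O\big((d/t)^m\big),\qquad|j|\le d,
\]
where $\pi_i$ is a polynomial of degree at most $i$ in $j$, with coefficients smooth in $\xi$.

Expand our polynomials about the constant sequence $(\frac14\xi^2,1-\xi)$, which lies in the box. The Taylor term of order $i$ is at most $(Cd^4/t)^i$. We obtain an expansion in $t^{-1}$ with remainder $O(d^{4m}t^{-m})$. Its coefficients, and each of their $\xi$-derivatives, grow at most polynomially in $d$. After summing over $d$, \eqref{QJ} shows that $Q_{kk}$ and $a_kQ_{k,k-1}$ have expansions of the form \eqref{exp} with remainder $O(t^{-m})$. By the Euler--Maclaurin formula, so does $t^{-1}\sum_{j<k}Q_{jj}$. Now \eqref{string} reads
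\[
b_k=1-\xi-\frac{1+Q_{kk}}{2t},\qquad
a_k^2=\frac{\xi^2}4+\frac1{4t}\Big(\frac1t\sum_{j<k}Q_{jj}-2a_kQ_{k,k-1}\Big),
\]
which gives \eqref{exp} for $m+1$. The coefficients do not depend on $\eps$, by uniqueness of asymptotic expansions.

The same argument with $m=1$ and with the variables $a_{k+j}$ in place of $a_{k+j}^2$ gives \eqref{Qlim} with error $O(t^{-1})$. As $\eta$ and $\eta_1$ are smooth, every $o(1)$ in the derivation of \eqref{Ak} is then $O(t^{-1})$.
\end{proof}

Together with Proposition~\ref{prop:red}, these computations establish our first main result.

\begin{theorem}\label{thm:fan}
Assume \eqref{hyp}. Let $N$ be the integer from Section~\ref{sec:red}, and let $\eta$ be given by \eqref{mu}, \eqref{Lambda}, \eqref{eta}, so that $\eta(0)=-\frac12$ if $1$ is resonant and $\eta(0)=\frac12$ otherwise. Then for every $\eps>0$ the asymptotics \eqref{fan} hold as $t\to+\infty$, uniformly for $0\le k\le(1-\eps)t$.

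If all moments are finite, the errors in \eqref{fan} are $O(t^{-2})$. In this case $a(N+k,t)^2$ and $b(N+k+1,t)$ have the complete expansions \eqref{exp}, uniformly in the same range.
\end{theorem}

\begin{remark}
For $\eps t\le n\le(1-\eps)t$ the theorem implies the relation
\[
2a(n,t)+b(n,t)=1+\frac1{2t}+o(t^{-1}),
\]
which does not involve the data. The algebraic parts of the coefficients printed in \cite[Theorem 5.1]{emt} satisfy it only after the numerator $1+2\xi+\sqrt{1-\xi}$ in the formula for $a(n,t)$ is changed to $2\xi-1-\sqrt{1-\xi}$. The latter is what results from the first expression for $L(\xi)$ in that paper.
\end{remark}

\section{Asymptotics in the region $n/t\approx1$}\label{sec:front}

Put $s_k=2(k-t)t^{-1/3}$, and let $U_t$ be the piecewise linear function with $U_t(s_k)=t^{2/3}b_k$. We first prove compactness and then identify the limit.

\begin{lemma}\label{lem:cpt}
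For large $t$ the functions $U_t$ are uniformly bounded and equicontinuous on each bounded interval. For bounded $s_k$,
\be\label{slave}
2a_k=1-b_k+O(t^{-5/6}).
\ee
\end{lemma}

\begin{proof}
Boundedness follows from \eqref{apriori}. Let $\delta=t^{-2/3}$ and let $s_k,s_l$ be bounded. By \eqref{local} and the triangle inequality,
\[
\int_{I_r}(u_k-u_l)^2\,d\mu_t\le C\min\big(r^{1/2},|k-l|^2r^{3/2}\big),\qquad r\ge\delta.
\]
So \eqref{dyadic} gives $\|u_k-u_l\|_\delta\le C|k-l|^{1/2}$, and likewise $\|u_k\|_\delta\le Ct^{1/6}$. By Lemma~\ref{lem:Q},
\begin{align*}
|Q_{kk}-Q_{ll}|&=|Q(u_k-u_l,u_k+u_l)|\le Ct^{1/6}|k-l|^{1/2},\\
|Q_{kk}+Q_{k,k-1}|&=|Q(u_k,u_k-u_{k-1})|\le Ct^{1/6}.
\end{align*}
The first bound and \eqref{string} give $|U_t(s_k)-U_t(s_l)|\le C|s_k-s_l|^{1/2}$. By \eqref{apriori}, $\sum_{j<k}Q_{jj}=O(t)$, while $A_k-k$ and $Q_{k,k-1}$ are $O(t^{1/3})$. Hence \eqref{string} yields
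\[
A_k=k-\tfrac12Q_{k,k-1}+O(1)=k+\tfrac12Q_{kk}+O(t^{1/6})=t(1-b_k)+O(t^{1/6}).\qedhere
\]
\end{proof}

As a model we take $d\mu^0=w^0d\la$ with $w^0=c(1-\la^2)^\beta$, where $c$ is chosen so that $w/w^0\to1$ at $-1$. Section~\ref{sec:string} and Lemma~\ref{lem:cpt} apply to $\mu^0$ as well. We mark the corresponding objects by a superscript $0$.

\begin{lemma}\label{lem:model}
$U_t^0\to U:=q^2-2\beta q'$ locally uniformly.
\end{lemma}

\begin{proof}
Let $\Phi_m$ be the monic orthogonal polynomials for the measure $\E^{2t\cos\theta}d\theta$ on the unit circle, and put $x_m=(-1)^m\Phi_m(0)$. We use two known results. First, by \cite[Section 5]{br}, which builds on \cite{bdj},
\[
x_m=t^{-1/3}q\big((m-2t)t^{-1/3}\big)+o(t^{-1/3}),
\]
uniformly for bounded $(m-2t)t^{-1/3}$. Second, by Szeg\H o's relations \cite[Theorem 11.5]{sz}, the $k$-th monic orthogonal polynomial of $\mu_t^0$ has squared norm
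\[
h_k=\frac{c(t)\,4^{-k}}{1-2\beta x_m}\prod_{j=1}^m(1-x_j^2),\qquad m=2k+1+2\beta.
\]
If $s_k\to s$ and $s_l\to s'>s$, it follows that
\[
t^{1/3}\sum_{j=k+1}^l\log(2a_j^0)^2=t^{1/3}\log\frac{4^lh_l}{4^kh_k}\longrightarrow-\int_s^{s'}(q^2-2\beta q').
\]
By \eqref{slave}, the left side equals $-\int_s^{s'}U_t^0+o(1)$. Equicontinuity completes the proof.
\end{proof}

We transfer this limit to $\mu$ by comparing Christoffel functions, a device familiar from Lubinsky's work on universality \cite{lu}.

\begin{lemma}\label{lem:limit}
$U_t\to U$ locally uniformly.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cpt} it suffices to show that any locally uniform limit $\tilde U$ of $U_t$, along a sequence $t\to\infty$, equals $U$. We pass to subsequences freely. In this proof $u_j$ means $u_j(-1)$, and $d_j=a_j(u_j-u_{j-1})$. By \eqref{rec}, $d_{j+1}-d_j=v_ju_j$ and $d_0=0$. Consider
\[
K_k=\sum_{j\le k}u_j^2=\max_{\deg p\le k}\frac{p(-1)^2}{\int p^2\,d\mu_t}.
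\]

\emph{Step 1.} By \eqref{apriori}, $v_j=2(1-j/t)+O(t^{-2/3})$ for $0\le j\le t-1$. So for a large constant $M_0$ we have $v_j\ge t^{-2/3}$ whenever $j\le k_0:=\lfloor t-M_0t^{1/3}\rfloor$. Summation by parts gives
\[
\sum_{j\le k_0}\big(v_ju_j^2+a_j(u_j-u_{j-1})^2\big)=d_{k_0+1}u_{k_0}.
\]
Thus $K_{k_0}\le t^{1/3}c_t^2$, where $c_t^2=u_{k_0}^2+t^{2/3}d_{k_0+1}^2>0$.

For bounded $s_j$ we have $a_j\to\frac12$, and by \eqref{slave} also $t^{2/3}v_j=2\tilde U(s_j)+o(1)$. The recursion for $(u_j,t^{1/3}d_{j+1})/c_t$ is therefore an Euler scheme with step $2t^{-1/3}$ for the equation $y''=\tilde Uy$, and its value at $j=k_0$ is a unit vector. Along a subsequence, $u_j/c_t=y(s_j)+o(1)$ locally uniformly, where $y$ is a nontrivial solution. Consequently,
\be\label{Klim}
\frac{K_k}{t^{1/3}c_t^2}=Y(s_k)+o(1),\qquad Y'=\tfrac12y^2.
\ee
The function $Y$ is nonnegative and strictly increasing on $\R$, hence positive. The same holds for the model, with $(y^0)''=Uy^0$.

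\emph{Step 2.} Let
\[
\chi(\la)=\Big(\frac{1-\la}2\Big)^m\prod_j\frac{\la_j-\la}{\la_j+1}.
\]
This polynomial vanishes at the atoms of $\mu$, and $\chi(-1)=1$. For $m\ge1$ the functions $\chi^2w/w^0$ and $\chi^2w^0/w$ are continuous on $[-1,1]$ and equal $1$ at $-1$. Given $\eps>0$, both are at most $1+\eps$ once $m$ is large. Multiplying trial polynomials by $\chi$, we get for all $k$ and $t$
\[
K_k^0\le(1+\eps)K_{k+\deg\chi},\qquad K_k\le(1+\eps)K^0_{k+\deg\chi}.
\]
By \eqref{Klim}, a fixed shift of the index changes $K_k$ and $K_k^0$ by a factor $1+o(1)$. Hence $K_k/K_k^0\to1$ for bounded $s_k$, and so $Y/Y^0$ is constant. Differentiating, we see that $y^2$ is a positive multiple of $(y^0)^2$. Away from the isolated zeros of $y$ this gives $\tilde U=y''/y=(y^0)''/y^0=U$. By continuity, $\tilde U=U$ everywhere.
\end{proof}

It remains to match the front with the fan. By \eqref{apriori} with $M=1$,
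\[
\big|t^{2/3}b_k+\tfrac12s_k\big|+\big|t^{2/3}(1-2a_k)+\tfrac12s_k\big|\le C|s_k|^{-1/2},\qquad 0\le k\le t-t^{1/3}.
\]
In the limit this gives $|U(s)+\frac s2|\le C|s|^{-1/2}$ for $s\le-2$. So for $s_k\le-S$, both $t^{2/3}b_k$ and $t^{2/3}(1-2a_k)$ differ from $U(s_k)$ by at most $CS^{-1/2}$. For $-S\le s_k\le2M$ the differences tend to zero by Lemma~\ref{lem:limit} and \eqref{slave}. As $S$ is arbitrary, they tend to zero uniformly for $0\le k\le t+Mt^{1/3}$.

Finally, $U$ is uniformly continuous on every half-line $(-\infty,s_*]$, so the fixed shifts of the index in Proposition~\ref{prop:red} do not matter. We arrive at our second main result.

\begin{theorem}\label{thm:front}
Assume \eqref{hyp}. Let $U=q^2+q'$ if $-1$ is resonant and $U=q^2-q'$ otherwise. Then for every $M>0$ the asymptotics \eqref{front} hold as $t\to+\infty$, uniformly for $N<n\le t+Mt^{1/3}$. In the same range,
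\[
\Big|a(n,t)-\frac n{2t}\Big|+\Big|b(n,t)-1+\frac nt\Big|\le\frac{C}{\sqrt{t\,\max(t-n,\,t^{1/3})}}.
\]
\end{theorem}

\section{Discussion of the region $n\le N$}

We return to the steplike data \eqref{step} and assume a finite first moment at both ends. Then $H$ has finitely many eigenvalues $E_1<\dots<E_\nu$ in $(1,b_--2a_-)$, all simple. When $E$ reaches one of them, $\Ran\Pi^\perp$ loses one dimension, and the index in Lemma~\ref{lem:split}(a) increases by one. Hence $N_{E_j}=N-j$, where $E_0=1$. By Lemma~\ref{lem:split}(c) with $k=0$, the projection $P_{N-j}(t)$ converges exponentially to the spectral projection of $H$ for $(E_j,\infty)$. Now \eqref{abP} gives
\be\label{middle}
\begin{aligned}
a(N-j,t)&=O(\E^{-ct}), && 0\le j\le\nu,\\
b(N+1-j,t)&=E_j+O(\E^{-ct}), && 1\le j\le\nu.
\end{aligned}
\ee

For the left fan we use the reflection from \cite{emt}. Put $T=2a_-t$ and define $\hat a,\hat b$ by
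\[
a(n,t)=2a_-\hat a(-n-1,T),\qquad b(n,t)=b_--2a_-\hat b(-n,T).
\]
This is a solution of \eqref{tl} whose data satisfy \eqref{hyp}. Let $\hat N$, $\hat\eta$, $\hat U$ be the objects associated with it. The map $y(n)\mapsto(-1)^ny(-n)$ carries $(b_--H)/(2a_-)$ to $\hat H$. Thus the roles of the points $1$ and $-1$ are now played by $b_--2a_-$ and $b_-+2a_-$.

To find $\hat N$, take $E=E_\nu$ in Lemma~\ref{lem:split}(a) and pass to orthogonal complements. This gives $\ell^2(\Z)=V_{N-\nu}^\perp\dotplus\Ran\Pi^\perp$. The above map sends $V_n^\perp$ to $V_{-n-1}$, and $\Pi^\perp$ to the spectral projection of $\hat H$ for $(-\infty,1]$. Hence $\hat N=-(N-\nu)-1$, and Theorems~\ref{thm:fan} and~\ref{thm:front} translate as follows.

\begin{theorem}\label{thm:left}
Assume \eqref{step} with a finite first moment at both ends, and put $N'=N-\nu$. Then \eqref{middle} holds. Uniformly for $0\le k\le(1-\eps)T$,
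\begin{align*}
a(N'-k,t)&=\frac1{2t}\sqrt{k\big(k+\hat\eta(k/T)\big)}+o(t^{-1}),\\
b(N'-k,t)&=b_--2a_-+\frac{2k+1+\hat\eta(k/T)}{2t}+o(t^{-1}).
\end{align*}
If all moments at $-\infty$ are finite, these errors are $O(t^{-2})$, and there are complete expansions as in Theorem~\ref{thm:fan}. For every $M>0$, uniformly for $-T-Mt^{1/3}\le n\le N'$ and with $s=-2(n+T)T^{-1/3}$,
\begin{align*}
a(n,t)&=a_--a_-T^{-2/3}\hat U(s)+o(t^{-2/3}),\\
b(n,t)&=b_--2a_-T^{-2/3}\hat U(s)+o(t^{-2/3}).
\end{align*}
Here $\hat U=q^2+q'$ if $b_-+2a_-$ is resonant and $\hat U=q^2-q'$ otherwise.
\end{theorem}

\end{document}
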